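\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Baker's theorem on the multifractal zeta function of a cookie cutter set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Baker associated a family of zeta functions to a Gibbs measure on a cookie cutter set. He proved that their abscissae of convergence give the Hausdorff multifractal spectrum, and that they blow up there like an inverse square root. We give a short real variable proof. The upper and lower bounds both come from one tiling of a half line by the future minima of a Birkhoff sum.
\end{abstract}

\section{Introduction}
\subsection{Cookie cutter sets and local dimension}
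We first fix the setting. Take finitely many disjoint closed subintervals of $[0,1]$, at least two, and a map $T$ which sends each of them bijectively onto $[0,1]$, is $C^{1+\epsilon}$ on each, and satisfies $|T'|>1$. The associated cookie cutter set is
$$\Lambda=\bigcap_{n\geq 0}T^{-n}([0,1]).$$
Let $\mathcal{B}_n$ be the collection of components of $T^{-n}([0,1])$, called the basic sets of level $n$. For $x\in\Lambda$, let $I_n(x)$ be the member of $\mathcal{B}_n$ containing $x$. We put $\phi=-\log|T'|$ and write $g^n=g+g\circ T+\cdots+g\circ T^{n-1}$ for the Birkhoff sums of a function $g$, with $g^0=0$.

A H\"older function $g:\Lambda\to\mathbb{R}$ has a pressure $P(g)$ and a Gibbs measure $\mu_g$. The latter is the invariant probability measure for which $\mu_g(I_n(x))e^{nP(g)-g^n(x)}$ stays between two positive constants. Bowen's formula says that $\delta=\dim_{\mathrm H}\Lambda$ is the only solution of $P(\delta\phi)=0$.

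Throughout the paper $\psi$ is a H\"older function, normalised so that $P(\psi)=0$. The local dimension of a measure $\nu$ at $x$ is
$$\dim_{\mathrm{loc}}\nu(x)=\lim_{t\to0}\frac{\log\nu(B_t(x))}{\log t},$$
if this limit exists. The Hausdorff multifractal spectrum of $\mu_\psi$ is the function
$$\alpha\mapsto\delta_\alpha=\dim_{\mathrm H}E_\alpha,\qquad\textrm{where }E_\alpha=\{x\in\Lambda:\dim_{\mathrm{loc}}\mu_\psi(x)=\alpha\}.$$

\subsection{Multifractal zeta functions}
In \cite{LF}, Lapidus and van Frankenhuysen study a fractal subset of the line through the Dirichlet series formed from the lengths of its gaps. Versions for measures appear in \cite{LR} and \cite{ELMR}, where the sum is restricted to intervals on which $\log\mu(I)/\log|I|$ takes a prescribed value. Mijovi\'c and Olsen \cite{MO} let this quotient range over a fixed or shrinking interval, and they determine the abscissa of convergence in a very general framework. We are concerned with the following function, due to Baker \cite{Ba}.

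\begin{mydef}
Fix $0<a\leq b$. The multifractal zeta function of $\mu_\psi$ with regularity $\alpha$ is
$$\zeta_\alpha(s)=\sum_{n=1}^{\infty}\ \sum_{\substack{I\in\mathcal{B}_n\\ a\leq\mu_\psi(I)/|I|^\alpha\leq b}}|I|^s.$$
\end{mydef}

For real $s$ we regard the sum as an element of $[0,\infty]$. Set
$$f=\psi-\alpha\phi,\qquad\mathcal{I}_\alpha=\left\{\int f\,d\eta:\eta\textrm{ is an invariant probability measure}\right\}.$$
Our purpose is to give a simple proof of the main theorem of \cite{Ba}, numbered 1.6 there.

\begin{thm}
\label{main}
Let $0\in\mathrm{int}(\mathcal{I}_\alpha)$. For all $0<a\leq b$,
$$\limsup_{\sigma\downarrow\delta_\alpha}\,(\sigma-\delta_\alpha)^{1/2}\zeta_\alpha(\sigma)<\infty.$$
There is a constant $R$, depending only on $T$, $\psi$ and $\alpha$, such that whenever $b/a>e^{2R}$ the series $\zeta_\alpha$ has abscissa of convergence $\delta_\alpha$ and
$$\liminf_{\sigma\downarrow\delta_\alpha}\,(\sigma-\delta_\alpha)^{1/2}\zeta_\alpha(\sigma)>0.$$
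\end{thm}

Our wording differs from Baker's in two places. He also assumes his Condition A, namely $\mu_\psi\neq\mu_{\delta\phi}$, which we do not need to assume. Secondly, he states the lower bound for $b-a$ sufficiently large. For any given $a$, our hypothesis holds as soon as $b-a>(e^{2R}-1)a$. Example \ref{ex} shows that the threshold for $b-a$ must depend on $a$.

For completeness we also prove the companion result \cite[Theorem 1.7]{Ba}, to which we add the rate of divergence.

\begin{thm}
\label{degenerate}
Let $f$ be cohomologous to zero, that is, $f=u\circ T-u$ with $u$ continuous. Then $\alpha=\delta$, the measure $\mu_\psi$ has local dimension $\delta$ everywhere on $\Lambda$, and $\zeta_{\alpha'}$ is entire for each $\alpha'\neq\delta$. For small enough $a$ and large enough $b$, every basic set contributes to $\zeta_\delta$, the abscissa of convergence is $\delta$, and $(\sigma-\delta)\zeta_\delta(\sigma)$ stays between two positive constants as $\sigma\downarrow\delta$.
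\end{thm}

The proof of Theorem \ref{main} in \cite{Ba} smooths the cutoff and applies Fourier inversion. It then locates the frequencies at which a complex transfer operator has eigenvalue one, and evaluates a singular integral by means of the Morse lemma, in the manner of Katsuda and Sunada \cite{KS}. One could instead appeal to local limit theorems such as those of Guivarc'h and Hardy \cite{GH}, but these rest on the same kind of spectral analysis. We use none of these tools, and we do not need to separate the lattice and non-lattice cases.

The idea is as follows. For each $\sigma$ just above $\delta_\alpha$ we choose a Gibbs measure under which $\zeta_\alpha(\sigma)$ is, up to constants, the expected time that the walk $(f^n)_{n\geq1}$ spends in a fixed window. Under this measure the walk has a drift $m>0$. In section 2 we show that the expected time is comparable to $1/m$. In section 3 we see from Taylor's theorem that $m$ is comparable to $(\sigma-\delta_\alpha)^{1/2}$. Section 4 contains the proof of Theorem \ref{degenerate}, and section 5 discusses the hypothesis on $a$ and $b$.

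The ingredients have a long history. The family of Gibbs measures is the usual one in multifractal analysis \cite{Pe}, and Baker uses it too. The recursion for the infimum of a walk in Lemma \ref{tiling} is that of Lindley \cite{Li} and Loynes \cite{Lo}, and decomposing a path at its last visits is a classical device for random walks \cite{Sp}. That the time spent in a window is governed by the reciprocal of the drift is the theme of renewal theory; see Berbee \cite{Be} and Lalley \cite{La} for dependent increments. What we contribute is a direct form of this estimate which is uniform as the drift tends to zero, and the observation that it yields Theorem \ref{main}.

\subsection{Ergodic theory}
We list the textbook facts that we use, in addition to Birkhoff's ergodic theorem. The notation $A\asymp B$ means that $C^{-1}B\leq A\leq CB$ for a constant $C$ which does not depend on the point, the basic set or its level.

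For a H\"older function $g$, uniform expansion shows that
$$D(g)=\sup\{|g^n(x)-g^n(y)|:n\geq1,\ x\in\Lambda,\ y\in I_n(x)\cap\Lambda\}$$
is finite. Clearly $D$ is a seminorm. Bounded distortion \cite[Chapter 4]{Fa} provides $c>0$ such that, for all $x\in\Lambda$ and $n\geq1$,
\begin{equation}
\label{distortion}
|I_n(x)|\asymp e^{\phi^n(x)}\qquad\textrm{and}\qquad\Lambda\cap B_{c|I_n(x)|}(x)\subset I_n(x).
\end{equation}
In particular $|I_{n+1}(x)|\asymp|I_n(x)|$. It follows that, for a Gibbs measure $\nu$,
\begin{equation}
\label{locdim}
\dim_{\mathrm{loc}}\nu(x)=\lim_{n\to\infty}\frac{\log\nu(I_n(x))}{\log|I_n(x)|},
\end{equation}
where each side exists if the other does. We also recall from \cite[Proposition 2.3]{Fa} that if a finite measure $\nu$ has local dimension $d$ at every point of a Borel set $E$, and $\nu(E)>0$, then $\dim_{\mathrm H}E=d$.

The next two statements can be found in \cite[Chapter 1]{Bo} and \cite[Chapters 2--4]{PP}. They apply here because $T|_\Lambda$ is H\"older conjugate to a full shift. All functions in them are real valued and H\"older, and $L_gu(y)=\sum_{Tx=y}e^{g(x)}u(x)$.

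\begin{thm}[Ruelle--Perron--Frobenius]
\label{RPF}
Let $P(g)=0$. Then $L_g^n1$ converges uniformly to a positive continuous function $h$, and there is a probability measure $\rho$ with $L_g^*\rho=\rho$ and $d\mu_g=h\,d\rho$. The measure $\mu_g$ is ergodic.
\end{thm}

\begin{prop}
\label{pressure}
We have $P(g)\geq\int g\,d\eta$ for every invariant probability measure $\eta$. The function $(s,t)\mapsto P(sg+tu)$ is real analytic. At $t=0$, the first derivative of $P(g+tu)$ is $\int u\,d\mu_g$, and the second derivative is strictly positive unless $u$ is cohomologous to a constant.
\end{prop}

\section{The zeta function as an integral}
Write
$$J=[\log a,\log b]\qquad\textrm{and}\qquad r(I)=\log\frac{\mu_\psi(I)}{|I|^\alpha},$$
so that $I$ contributes to $\zeta_\alpha$ exactly when $r(I)\in J$. By the Gibbs property and (\ref{distortion}) there is a constant $K$, independent of $a$ and $b$, with
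\begin{equation}
\label{K}
|r(I_n(x))-f^n(x)|\leq K\qquad\textrm{for all }x\in\Lambda,\ n\geq1.
\end{equation}
The constant in Theorem \ref{main} will be $R=K+\|f\|_\infty$.

Since we shall vary the potential, we need the Gibbs property with explicit constants.

\begin{lem}
\label{gibbs}
Let $g$ be H\"older with $P(g)=0$, and let $G\geq0$ be bounded and Borel. For $I\in\mathcal{B}_n$ and $x\in I\cap\Lambda$,
$$\int_I G\circ T^n\,d\mu_g=\theta\,e^{g^n(x)}\int G\,d\mu_g\qquad\textrm{for some }\theta\in[e^{-2D(g)},e^{2D(g)}].$$
\end{lem}
\begin{proof}
For $y\in\Lambda$, let $y_I$ be the point of $I$ with $T^ny_I=y$. Comparing the sums $L_g^n1(y)=\sum_{I\in\mathcal{B}_n}e^{g^n(y_I)}$ term by term and letting $n\to\infty$, we find that $\max h\leq e^{D(g)}\min h$. By Theorem \ref{RPF},
$$\int_IG\circ T^n\,d\mu_g=\int L_g^n\big(\chi_I\,h\,(G\circ T^n)\big)\,d\rho=\int e^{g^n(y_I)}\frac{h(y_I)}{h(y)}\,G(y)\,d\mu_g(y).$$
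It remains to note that $|g^n(y_I)-g^n(x)|\leq D(g)$.
\end{proof}

The proof turns on the two Borel functions
$$F(x)=\max\Big\{0,\ \inf_{j\geq1}f^j(x)\Big\},\qquad V(x)=\sum_{n=1}^{\infty}\chi_J\big(r(I_n(x))\big)\,F(T^nx).$$
Note that $0\leq F\leq\|f\|_\infty$. The function $V$ counts the visits of $r(I_n(x))$ to $J$, and weights each visit by the height that the walk $f^n(x)$ gains at the next step and never loses again. With these weights the count can be estimated pointwise.

\begin{lem}
\label{tiling}
Let $x\in\Lambda$ satisfy $f^n(x)/n\to m>0$. Then:
\begin{enumerate}
\item $\frac1n\sum_{j=0}^{n-1}F(T^jx)\to m$.
\item $V(x)\leq|J|+2R$.
\item $V(x)\geq|J|-2R$, provided $f^N(x)\leq\log a$ for some $N\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
The future minima $M_n=\inf_{j\geq n}f^j(x)$ are finite and non-decreasing, and $M_n/n\to m$. Since $M_n=\min\{f^n(x),M_{n+1}\}$, we have
\begin{equation}
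\label{lindley}
M_{n+1}-M_n=\max\{0,\,M_{n+1}-f^n(x)\}=F(T^nx).
\end{equation}
Summing this identity gives the first statement.

The intervals $\Delta_n=[M_n,M_{n+1})$, $n\geq1$, tile the half line $[M_1,\infty)$. By (\ref{lindley}), $V(x)$ is the total length of those tiles $\Delta_n$ for which $r(I_n(x))\in J$. A non-empty tile has left endpoint $f^n(x)$ and length at most $\|f\|_\infty$. Hence, by (\ref{K}),
$$|t-r(I_n(x))|\leq R\qquad\textrm{for all }t\in\Delta_n.$$
So the tiles counted by $V(x)$ lie in $[\log a-R,\log b+R]$, which proves the second statement. Under the hypothesis of the third we have $M_1\leq\log a$. Every $t$ with $\log a+R\leq t\leq\log b-R$ then lies in some tile, and that tile is counted.
\end{proof}

We now integrate $V$.

\begin{prop}
\label{key}
Let $0\in\mathrm{int}(\mathcal{I}_\alpha)$ and let $\Omega\subset\mathbb{R}^2$ be bounded. Suppose that $(\sigma,\xi)\in\Omega$ and that $g=\sigma\phi+\xi f$ satisfies
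$$P(g)=0\qquad\textrm{and}\qquad m=\int f\,d\mu_g>0.$$
Then $m\,\zeta_\alpha(\sigma)\leq C$. If $|J|>2R$, then also $m\,\zeta_\alpha(\sigma)\geq C^{-1}$. The constant $C$ does not depend on the point $(\sigma,\xi)\in\Omega$.
\end{prop}
\begin{proof}
We have $D(g)\leq|\sigma|D(\phi)+|\xi|D(f)$, so the constants in Lemma \ref{gibbs} are uniform over $\Omega$. The same will be true of all implied constants below.

By the ergodic theorem, Lemma \ref{tiling} applies to $\mu_g$-almost every $x$. Its first statement, and the ergodic theorem applied to $F$, give $\int F\,d\mu_g=m$.

Let $I\in\mathcal{B}_n$ with $r(I)\in J$, and let $x\in I\cap\Lambda$. By (\ref{K}), $f^n(x)$ is within $K$ of $J$, so (\ref{distortion}) gives $e^{g^n(x)}=e^{\sigma\phi^n(x)}e^{\xi f^n(x)}\asymp|I|^\sigma$. Integrating term by term and using Lemma \ref{gibbs} with $G=F$, we obtain
\begin{equation}
\label{integral}
\int V\,d\mu_g=\sum_{n=1}^{\infty}\ \sum_{\substack{I\in\mathcal{B}_n\\ r(I)\in J}}\int_IF\circ T^n\,d\mu_g\asymp m\,\zeta_\alpha(\sigma).
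\end{equation}
The left hand side is at most $|J|+2R$, and the upper bound follows.

For the lower bound, take an invariant probability measure $\eta$ with $\int f\,d\eta<0$. Then $\min f^N\leq N\int f\,d\eta\to-\infty$, so we can fix $N\geq1$ and $z\in\Lambda$ with $f^N(z)\leq\log a-D(f)$. This choice does not involve $(\sigma,\xi)$. On $I_N(z)\cap\Lambda$ we have $f^N\leq\log a$, and therefore
$$\int V\,d\mu_g\geq(|J|-2R)\,\mu_g(I_N(z)).$$
Finally, Lemma \ref{gibbs} with $G=1$ gives $\mu_g(I_N(z))\asymp e^{g^N(z)}\asymp1$.
\end{proof}

\section{The drift and a proof of Theorem \ref{main}}
In this section $0\in\mathrm{int}(\mathcal{I}_\alpha)$. It remains to choose $\xi$ in terms of $\sigma$ and to estimate the drift $m$.

Let $Q(\sigma,\xi)=P(\sigma\phi+\xi f)$. Proposition \ref{pressure} gives $\partial_\sigma Q\leq\max\phi<0$. Hence the equation $Q(\beta(\xi),\xi)=0$ defines a real analytic function $\beta:\mathbb{R}\to\mathbb{R}$. Let $\nu_\xi$ be the Gibbs measure of $\beta(\xi)\phi+\xi f$. Differentiating the equation, we get
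\begin{equation}
\label{drift}
m(\xi):=\int f\,d\nu_\xi=\beta'(\xi)\int|\phi|\,d\nu_\xi.
\end{equation}
The following lemma is part of the standard multifractal formalism; compare \cite[Theorem 21.1]{Pe} and \cite[Lemma 3.7]{Ba}. We include its proof.

\begin{lem}
\label{minimum}
There is $\xi_0\in\mathbb{R}$ with $\beta'(\xi_0)=0$, $\beta''(\xi_0)>0$ and $\beta(\xi_0)=\delta_\alpha$.
\end{lem}
\begin{proof}
For each invariant probability measure $\eta$, Proposition \ref{pressure} gives
$$\beta(\xi)\int|\phi|\,d\eta\geq\xi\int f\,d\eta.$$
Since $\int f\,d\eta$ takes both signs, $\beta(\xi)\to\infty$ as $\xi\to\pm\infty$. So $\beta$ has a minimum at some $\xi_0$, and $\beta'(\xi_0)=0$. Differentiating $Q(\beta(\xi),\xi)=0$ twice at this point gives
$$\beta''(\xi_0)\int|\phi|\,d\nu_{\xi_0}=\partial_\xi^2Q(\beta(\xi_0),\xi_0).$$
As $\mathcal{I}_\alpha$ is not a single point, $f$ is not cohomologous to a constant. The right hand side is therefore positive.

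By (\ref{distortion}), (\ref{locdim}) and (\ref{K}), we have $E_\alpha=\{x\in\Lambda:f^n(x)/n\to0\}$. Since $m(\xi_0)=0$, the ergodic theorem gives $\nu_{\xi_0}(E_\alpha)=1$. Moreover,
$$\log\nu_{\xi_0}(I_n(x))=\beta(\xi_0)\log|I_n(x)|+\xi_0f^n(x)+O(1),$$
so $\nu_{\xi_0}$ has local dimension $\beta(\xi_0)$ at every point of $E_\alpha$. Hence $\dim_{\mathrm H}E_\alpha=\beta(\xi_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{minimum}, (\ref{drift}) and Taylor's theorem, there is $\xi_1>\xi_0$ such that, uniformly for $\xi\in(\xi_0,\xi_1)$,
$$\beta(\xi)-\delta_\alpha\asymp(\xi-\xi_0)^2\qquad\textrm{and}\qquad m(\xi)\asymp\xi-\xi_0.$$
Each $\sigma\in(\delta_\alpha,\beta(\xi_1))$ equals $\beta(\xi)$ for some such $\xi$, and then
$$m(\xi)\asymp(\sigma-\delta_\alpha)^{1/2}.$$
Both inequalities of the theorem now follow from Proposition \ref{key}.

The function $\zeta_\alpha(\sigma)$ is non-increasing, so the upper bound gives convergence for all $\sigma>\delta_\alpha$. When $b/a>e^{2R}$, the lower bound gives $\zeta_\alpha(\sigma)\to\infty$ as $\sigma\downarrow\delta_\alpha$, so the series diverges for all $\sigma\leq\delta_\alpha$. Thus $\delta_\alpha$ is the abscissa of convergence.
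\end{proof}

\section{Proof of Theorem \ref{degenerate}}
In the degenerate case the walk $f^n$ is bounded, and only a geometric series is needed.

\begin{proof}[Proof of Theorem \ref{degenerate}]
Cohomologous functions have the same pressure, so $P(\alpha\phi)=P(\psi)=0$ and $\alpha=\delta$. Since $|f^n|\leq2\|u\|_\infty$, (\ref{K}) shows that $\mu_\psi(I)\asymp|I|^\delta$ for all basic sets. By (\ref{locdim}) the local dimension is $\delta$ everywhere. If $\alpha'\neq\delta$, then $\mu_\psi(I)/|I|^{\alpha'}\asymp|I|^{\delta-\alpha'}$ lies in $[a,b]$ for only finitely many $I$, so $\zeta_{\alpha'}$ is entire.

For $a$ small and $b$ large, all basic sets contribute to $\zeta_\delta$. Choose $0<\theta_1\leq\theta_2<1$ with $\theta_1^n\leq|I|\leq\theta_2^n$ for $I\in\mathcal{B}_n$. For $\sigma\geq\delta$, the sum
$$\sum_{I\in\mathcal{B}_n}|I|^\sigma\asymp\sum_{I\in\mathcal{B}_n}\mu_\psi(I)\,|I|^{\sigma-\delta}$$
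lies between constant multiples of $\theta_1^{n(\sigma-\delta)}$ and $\theta_2^{n(\sigma-\delta)}$. Summing over $n$ gives the remaining assertions.
\end{proof}

\section{Final discussion}
We end with an example showing why the hypothesis for the lower bound is naturally a condition on $b/a$.

\begin{example}
\label{ex}
Give the middle third Cantor set the $(\frac45,\frac15)$ Bernoulli measure, and define $\alpha$ by $3^\alpha=5/2$. Then $f=\log2$ on the left half and $f=-\log2$ on the right half, so $0\in\mathrm{int}(\mathcal{I}_\alpha)$. Every ratio $\mu_\psi(I)/|I|^\alpha$ is an integer power of $2$. If $a=5\cdot2^N$ and $b=7\cdot2^N$ with $N\in\mathbb{N}$, the series $\zeta_\alpha$ is therefore empty, although $b-a=2^{N+1}$ is as large as we please.
\end{example}

Our argument stays on the real axis. It proves the two main theorems of \cite{Ba}, but it does not address the further results in sections 3 and 4 of that paper, which describe the complex singularities and leading coefficients of the auxiliary zeta functions used there.

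\end{document}
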